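\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\Bin}{\mathbf{Bin}}
\newcommand{\Po}{\mathbf{Po}}
\newcommand{\eps}{\epsilon}
\newcommand{\Hr}{\mathcal H_r}

\title{The stripping process need not be slow,\\ and XORSAT clusters are born after the core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Near the $k$-core threshold of a random $r$-uniform hypergraph, the parallel stripping process needs polynomially many rounds, and in the worst case finding the core is P-complete. We show that this slowdown can be avoided. With high probability, a variant that removes whole components of vertices of degree at most $k$ reaches the core in $O(\log n)$ rounds, at every one of the first $O(n)$ steps of the random hypergraph process. Hence the core can be found in parallel time $O(\log^2 n)$ with $O(n)$ processors, even inside the critical window. We also determine how the barriers between solutions of random $r$-XORSAT form. Until the 2-core appears, any two solutions are joined by single flips that never violate more than $O(\log n)$ equations. If $j$ equations are added after it appears, the barrier is $1+j^{3/2}/\sqrt n$, up to logarithmic factors. So the solution space shatters $n^{1/3+o(1)}$ steps after the birth of the core.
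\end{abstract}

\section{Introduction}

The $k$-core of a hypergraph is what remains when vertices of degree less than $k$ are deleted, with their edges, for as long as there are any. Fix $r,k\ge2$ with $(r,k)\ne(2,2)$, and let $\Hr(n,m)$ be a uniformly random $r$-uniform hypergraph with $n$ vertices and $m$ edges. There is a constant $c_{r,k}$ such that, with probability tending to one (a.a.s.), the core of $\Hr(n,cn)$ is empty if $c<c_{r,k}$ and has linear size if $c>c_{r,k}$ \cite{psw,molloy,kim}. The transition occupies a window of about $\sqrt n$ edges \cite{kim,jl,dm}. We answer two questions about this transition.

The first is whether finding the core is inherently sequential there. The {\em parallel stripping process} deletes all vertices of degree less than $k$ in each round. For constant $c\ne c_{r,k}$ it takes $O(\log n)$ rounds \cite{am,jmt}. Gao and Molloy \cite{gm} proved that it takes $\Theta(n^{\delta/2}\log n)$ rounds when $c=c_{r,k}+n^{-\delta}$ with $0<\delta<1/2$, and $\Omega(n^{\delta/2})$ rounds whenever $|c-c_{r,k}|\le n^{-\delta}$. Gao \cite{gao} gave polynomial upper bounds below and inside the window. For arbitrary graphs and $k\ge3$ the problem is P-complete \cite{mayr}, and recent fast algorithms for arbitrary inputs only approximate the core (see e.g.\ \cite{mps}). We show that on random hypergraphs the exact core can nevertheless be found in polylogarithmic parallel time at every bounded density.

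The second question motivated \cite{gm}: how are clusters of solutions born in a random constraint satisfaction problem? For random $k$-SAT, shattering \cite{aco} and connectivity \cite{wyyz} are known on the two sides of a range of densities that is narrow only for large $k$. For random $r$-XORSAT, the clustering threshold is exactly $c_{r,2}$ \cite{am,ikkm}. At $c=c_{r,2}+n^{-\delta}$, Gao and Molloy \cite{gm2} showed that clusters are at Hamming distance $\Omega(n^{1-r\delta})$ from each other, and can be traversed in jumps of size $n^{O(\delta)}$. These bounds identify the clusters only for small $\delta$. We measure separation by the number of equations that must be violated on the way from one solution to another, as in \cite{aco}. In these terms we follow the transition through the whole window, one equation at a time.

Here is the heuristic picture. Stripping meets a bottleneck, where the vertices of degree exactly $k$ form a critical branching structure. At distance $xn$ from the bottleneck, the larger components of that structure have about $x^{-2}$ vertices and height $x^{-1}$. Ordinary stripping crosses such a component one generation at a time. If we delete it at once, then the next round is started only by vertices that lost two edges, and $x$ changes by a constant factor in each round. Now suppose that $j$ edges are added after the core appears. The core then sits at $x\approx\sqrt{j/n}$, and it collapses once about $xn$ of its edges are gone. One well-chosen deletion removes $x^{-2}$ edges, so about $x^3n=j^{3/2}/\sqrt n$ deletions should suffice. This turns out to be the height of the barrier.

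\section{Main results}\label{s.results}

Fix any constant $\bar c\ge c_{r,k}+1$ and put $M=\lfloor\bar cn\rfloor$. Add $M$ distinct random edges one at a time to $n$ isolated vertices, and let $H_m$ consist of the first $m$. Thus $H_m$ is distributed as $\Hr(n,m)$. All constants depend only on $r,k,\bar c$, and $\log$ is the natural logarithm. As in \cite{gm}, a vertex is {\em light} if its degree is less than $k$, and {\em heavy} otherwise.

\begin{definition}
In one round of {\em component stripping}, we form the graph on the vertices of degree at most $k$ in which two vertices are adjacent if they share an edge. We delete every component of this graph that contains a light vertex, together with all edges meeting it. Rounds are repeated until no vertex is light.
\end{definition}

A vertex of degree $k$ becomes light as soon as a neighbour is deleted. So component stripping returns the $k$-core on every input.

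\begin{theorem}\label{t.fast}
Fix $r,k\ge2$ with $(r,k)\ne(2,2)$. A.a.s., for every $m\le M$, component stripping on $H_m$ ends within $O(\log n)$ rounds. Consequently a deterministic CRCW PRAM with $O(n)$ processors finds the $k$-core of each $H_m$ in time $O(\log^2n)$.
\end{theorem}

For XORSAT we take $k=2$ and $r\ge3$. Each vertex is a variable over GF(2), and each edge of $H_m$ is an equation prescribing the sum of its variables. The right-hand sides can be anything for which there is a solution, since changing them only translates the picture. A {\em path of assignments} changes one variable at a time. Its {\em height} is the largest number of equations violated by an assignment on it.

\begin{definition}
The {\em barrier} $B(m)$ is the least $b$ such that every two solutions of the system on $H_m$ are joined by a path of height at most $b$. We write $m^*$ for the least $m$ such that $H_m$ has a non-empty 2-core.
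\end{definition}

\begin{theorem}\label{t.xor}
Fix $r\ge3$. There are constants $C,\eps>0$ such that a.a.s.\ all of the following hold.
\begin{enumerate}
\item[(a)] For every $m\le M$, any two solutions that agree on the 2-core of $H_m$ are joined by a path of height at most $C\log n$. In particular, $B(m)\le C\log n$ for all $m<m^*$.
\item[(b)] For every $0\le j\le\eps n$,
\[B(m^*+j)\le C\Big(\frac{j^{3/2}}{\sqrt n}+\log n\Big)\log n.\]
\item[(c)] For every $Cn^{1/3}\log^{2/3}n\le j\le\eps n$,
\[B(m^*+j)>\frac{j^{3/2}}{C\sqrt n\,\log n}.\]
Moreover, paths of at most this height from any one solution reach at most a $2^{-n/C}$ fraction of the solutions.
\end{enumerate}
\end{theorem}

So there are three stages:
\begin{itemize}
\item Before step $m^*$, the core is empty and the barrier is $O(\log n)$.
\item For the next $n^{1/3}$ steps, the core has linear size but the barrier is still $O(\log^2n)$.
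\item From about step $m^*+n^{1/3}$ on, the barrier grows like $j^{3/2}/\sqrt n$ and splits the solutions into exponentially many classes.
\end{itemize}

\noindent{\bf Remarks.}

\noindent(a) By \cite{kim}, a.a.s.\ $|m^*-c_{r,2}n|\le n^{1/2+o(1)}$. Hence at density $c_{r,2}+n^{-\delta}$ the barrier is $n^{1-3\delta/2+o(1)}$, for every $0<\delta<1/2$.

\noindent(b) The proof also shows that the least number of edges whose deletion destroys the 2-core of $H_{m^*+j}$ is $1+j^{3/2}/\sqrt n$, up to logarithmic factors. The effect of random deletions on cores was studied by Sato \cite{sato}.

\noindent(c) Montanari and Semerjian \cite{ms} predicted that the barrier to flipping a typical variable grows like $\log(1/(c_{r,2}-c))$ as $c$ increases to $c_{r,2}$. Theorem~\ref{t.xor}(a) is an upper bound of the corresponding order at polynomially small distance from the threshold. We do not prove matching lower bounds for it or for Theorem~\ref{t.fast}. The bounds in parts (b) and (c) differ by a factor of $\log^2n$.

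\smallskip

Our upper bounds come from certificates that an edge is outside the core.

\begin{definition}
A {\em stripping tree} for an edge $e$ of a simple hypergraph $H$ is a finite tree defined recursively. It consists of a vertex $v\in e$, a list $e_1,\dots,e_d$ of distinct edges other than $e$ that contain $v$, where $d\ge\deg(v)-k+1$, and a stripping tree for each $e_i$. If these subtrees have costs $w_1,\dots,w_d$, then the tree has {\em cost} $1+\sum_i2^{i-1}w_i$.

Let $W(e)$ be the least cost of a stripping tree for $e$. Let $W(H)$ be the maximum of $W(e)$ over the edges outside the core, or 1 if there are none.
\end{definition}

By induction, an edge has a stripping tree exactly when it is outside the core. The cost is at least the number of nodes. It resembles the depth studied in \cite{gm}, but an edge is paid for every time it is used. So the depth is at most $n$, while the cost can be exponential.

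\begin{theorem}\label{t.cost}
Fix $r,k\ge2$ with $(r,k)\ne(2,2)$. There is a constant $C$ such that a.a.s.\ $W(H_m-S)\le n^{C(|S|+1)}$ for every $m\le M$ and every set $S$ of edges of $H_m$.
\end{theorem}

The passage from small trees to fast algorithms uses known ideas. Ullman and Van Gelder \cite{uvg} showed that logic programs with polynomial derivation trees can be evaluated fast in parallel. Component stripping is a form of Newton's method for monotone systems, whose rounds are governed by the Strahler number of a derivation tree \cite{ekl}. The components themselves are the corona clusters of \cite{gdm}. The recursion behind our cost is Ershov's rule for register allocation \cite{ershov}, and a recursion of this kind is used for barriers on trees in \cite{ms}.

What is new is the control of these trees in the bottleneck, where the number of light vertices fluctuates on the same scale as its mean. We never try to predict that number. Instead we bound the growth of the cost by a sum along its random trajectory, and bound that sum by a supermartingale.

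Section~\ref{s.trees} deduces Theorems~\ref{t.fast} and~\ref{t.xor}(a) from Theorem~\ref{t.cost}. Section~\ref{s.runs} describes the bottleneck, and Section~\ref{s.cost} proves Theorem~\ref{t.cost}. Section~\ref{s.birth} proves Theorem~\ref{t.xor}(b,c). Two routine proofs are in the Appendix.

\section{Stripping trees}\label{s.trees}

In this section $H$ is any simple hypergraph.

\begin{lemma}\label{l.rounds}
Component stripping on $H$ ends within $\log_2W(H)+2$ rounds.
\end{lemma}

\begin{proof}
We show by induction on $s$ that an edge with a stripping tree of fewer than $2^s$ nodes is deleted by the end of round $s$. Walk from the root to a leaf, always entering a largest subtree. Every subtree hanging off this walk has fewer than $2^{s-1}$ nodes, so its root edge is deleted before round $s$. Hence the vertex at each node of the walk has degree at most $k$ when round $s$ begins.

The vertex at the leaf is light in $H$, so the edge at the leaf is deleted in round 1. Now consider a node of the walk with edge $e$ and vertex $v$, and suppose that the edge $e'$ at the next node is deleted by the end of round $s$. If $e'$ is deleted before round $s$, then $v$ is light or already gone when that round begins. Otherwise $e'$ contains a vertex deleted in round $s$, and $v$ lies in the same component as that vertex. In both cases $e$ is deleted by the end of round $s$. This completes the induction.

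Once all edges outside the core are gone, one more round removes the isolated vertices.
\end{proof}

\begin{lemma}\label{l.height}
Let $k=2$ and let $H$ have maximum degree $\Delta$. Any two solutions of a linear system on $H$ that agree on the 2-core are joined by a path of height at most $\Delta+1+\log_2W(H)$. All solutions of the core equations extend to the same positive number of solutions of the whole system.
\end{lemma}

\begin{proof}
For each edge $e$ outside the core, fix a cheapest tree and call its root vertex $v(e)$ the {\em pivot} of $e$. Since $k=2$, the list $e_1,\dots,e_d$ contains every other edge at $v(e)$, and $W(e)=1+\sum_i2^{i-1}W(e_i)$. So $e$ is the unique edge of largest cost at $v(e)$. The pivots are therefore distinct and lie outside the core. Taken in decreasing order of cost, the non-core equations determine the pivots from the other variables. This proves the last assertion.

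We claim that we can {\em switch} $e$: by flipping pivots one at a time we can change the status (satisfied or violated) of $e$ alone, with never more than $1+\log_2W(e)$ equations in a changed status. To do so, switch $e_1,\dots,e_d$ in turn and then flip $v(e)$. By induction, while $e_i$ is being switched at most $i+\log_2W(e_i)\le1+\log_2W(e)$ equations are changed. The final flip restores $e_1,\dots,e_d$ and changes $e$.

Start from the first solution. For each non-pivot variable on which the two solutions differ, flip it and then switch each of its equations. These equations are all outside the core. We end at a solution that agrees with the second one off the pivots, and hence equals it.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t.fast} and~\ref{t.xor}(a)]
Apply Theorem~\ref{t.cost} with $S=\emptyset$, and then Lemmas~\ref{l.rounds} and~\ref{l.height}. The maximum degree is $O(\log n)$ by (P3) below. A round of component stripping computes degrees and the components of a graph with $O(n)$ edges. This takes time $O(\log n)$ on $O(n)$ processors \cite{sv}.
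\end{proof}

We also need a crude bound. A {\em path} in $H$ is a sequence of distinct vertices in which consecutive vertices share an edge, these edges being distinct.

\begin{lemma}\label{l.crude}
Let $W_0\ge1$, and let $E_0$ be a set of edges with $W(e)\le W_0$ for all $e\in E_0$. If the parallel stripping process on $H-E_0$ takes $\ell$ rounds, then $W(H)\le W_0\prod_{v\in P}2^{\deg(v)}$ for some path $P$ with at most $\ell$ vertices.
\end{lemma}

\begin{proof}
Suppose that $e$ is deleted in some round because $v\in e$ is light. The edges at $v$ that lie in $E_0$ or were deleted in earlier rounds form a valid list for $e$. So $W(e)\le2^{\deg(v)}W(e')$, where $e'$ is the costliest of them, or $W(e)=1$ if there are none. Repeat with $e'$ until we reach $E_0$ or an empty list. The rounds strictly decrease, so the vertices we meet form a path.
\end{proof}

\section{The bottleneck}\label{s.runs}

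\subsection{The model}

From now on the $M$ edges are independent, and each is an $r$-tuple of independent uniform vertices. Then $H_M$ is simple with probability bounded away from zero, and conditioning on this gives the process of Section~\ref{s.results}. So it suffices to show that our statements fail for a simple $H_M$ with probability $o(1)$.

A {\em point} is an occurrence of a vertex in an edge. It is light or heavy according to its vertex. Given the degrees of $H_m$, the partition of the points into edges is uniform, and so is the order of the edges. This is the allocation-partition model used in \cite{gm}.

\begin{lemma}\label{l.props}
There are constants $K,\eta,\eta'>0$ such that a.a.s.\ $H_M$, and hence each of its subhypergraphs, has these properties.
\begin{enumerate}
\item[(P1)] $\sum_v4^{\deg(v)}\le Kn$.
\item[(P2)] In every subhypergraph with $i\le3\eta n$ edges, at least $\eta'i$ edges contain a light vertex.
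\item[(P3)] Every path with $\ell$ vertices has total degree at most $K(\ell+\log n)$.
\end{enumerate}
\end{lemma}

The proof is in the Appendix. By (P2), a non-empty core has more than $3\eta n$ edges.

Fix $m$ with $\eta n<m\le M$, and expose the degrees of $H_m$. A {\em run} deletes one edge in each step, so that $t$ edges are gone at time $t$. It is governed by a rule, which may use the past and independent randomness. At each time the rule either stops the run or names a remaining point. We delete that point, and then make $r-1$ {\em picks}, each of which deletes a uniformly random remaining point. These $r$ points form the deleted edge, and the partition of the remaining points stays uniform.

A step is {\em forced} if the named point is heavy. Every run stops, at the latest, when at most $\eta n$ edges remain. An {\em ordinary} run names light points and stops when there are none; it is essentially SLOW-STRIP from \cite{gm}. We use the following notation at time $t$.
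\begin{itemize}
\item $D_t=r(m-t)$ is the number of points, and $L_t$ is the number of light points.
\item $F_t$ is the number of points at vertices of degree exactly $k$.
\item $\phi_t$ is the number of forced steps so far.
\item $\theta_t=(r-1)(k-1)F_t/(D_t-L_t)-1$.
\end{itemize}

\subsection{Degrees along a run}

Put $p_i(\mu)=\pr(\Po(\mu)=i)$ and $f_i(\mu)=\pr(\Po(\mu)\ge i)$, and let
\[\theta(\mu)=(r-1)(k-1)\frac{p_{k-1}(\mu)}{f_{k-1}(\mu)}-1.\]
The ratio $f_{k-1}/p_{k-1}$ is a power series in $\mu$ with positive coefficients and constant term 1. So $\theta'<0$, and since $(r-1)(k-1)>1$, the function $\theta$ has a unique zero $\mu_*>0$. Define the deterministic quantities
\[\mu_t=\frac{rm}{n}\Big(1-\frac tm\Big)^{(r-1)/r},\qquad x_t=\mu_t-\mu_*.\]
The bottleneck is at $x_t=0$. We take $\eta$ so small that $x_t<0$ whenever $m-t\le\eta n$. During a run, $\mu_t$ stays in a fixed compact subinterval of $(0,\infty)$. Hence
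\begin{equation}\label{e.x}
x_t-x_{t+1}=\Theta(1/n),\qquad\theta(\mu_t)=-\Theta(1)\cdot x_t.
\end{equation}

Let $\eps_0$ be a sufficiently small constant. Our estimates have a parameter $u$, and we set
\[y_0=(u/n)^{1/3},\qquad\text{where }\log n\le u\le\eps_0^3n.\]
A statement holds {\em with confidence $u$} if the probability that $H_m$ has (P1) and the statement fails is $O(e^{-u})$.

\begin{lemma}\label{l.deg}
For any rule, the following holds with confidence $u$. At every time $t$ reached by the run, the number of heavy vertices, $D_t-L_t$ and $F_t$ are respectively
\[nf_k(\mu_t),\qquad n\mu_tf_{k-1}(\mu_t),\qquad n\mu_tp_{k-1}(\mu_t),\]
each with error $O(\sqrt{un}+\phi_t)$.
\end{lemma}

Estimates of this kind are standard (see \cite{jl}). The Appendix has a proof that allows any rule. When these estimates hold and $\phi_t\le\eps_0n$, we have $D_t-L_t=\Omega(n)$, the ratio $F_t/D_t$ is bounded away from 0 and 1, and
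\begin{equation}\label{e.theta}
\theta_t=-\Theta(1)\cdot x_t+O\big(y_0^{3/2}+\phi_t/n\big).
\end{equation}

\subsection{Passing the bottleneck}

The next lemma says that about $y^2n$ light points are needed to pass the bottleneck from distance $y$. For use in Section~\ref{s.upper}, we allow some vertices to be ignored.

\begin{lemma}\label{l.pass}
There are constants $a,A>0$ with the following property. Let $s$ be a stopping time, and let $X$ be a set of vertices determined at time $s$. Let $Y_t$ count the light points outside $X$. Suppose that from time $s$ on, the rule names such a point, and stops when there is none. Then with confidence $u$, for every $y\in[y_0,\eps_0]$ with $\phi_s+|X|\le yn$:
\begin{enumerate}
\item[(a)] If $x_s\le y$, then at every time $t\ge s$ reached by the run,
\[Y_t/D_t\ge Y_s/D_s+a(x_s-x_t)^2-Ay^2.\]
So if also $Y_s/D_s>Ay^2$, the run lasts until at most $\eta n$ edges remain.
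\item[(b)] If $x_s\ge Ay$ and $Y_s\le y^2n$, the run stops with more than $\eta n$ edges left.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z_i=Y_i/D_i$, and consider the step at time $i\ge s$. The named point lowers $Y$ by 1. A pick lowers $Y$ by 1 if it hits a point counted by $Y$, and raises it by $k-1$ if it hits a vertex of degree $k$ outside $X$. At most $k|X|$ of the points counted by $L_i$ or $F_i$ lie in $X$. So, given the past,
\[\ex(Y_{i+1}-Y_i)=-1-(r-1)Z_i+(1+\theta_i)(1-Z_i)+O(y).\]
Since $D_{i+1}=D_i-r$, it follows from \eqref{e.theta} that
\[\ex(Z_{i+1}-Z_i)=\frac{\theta_i(1-Z_i)+O(y)}{D_{i+1}}=\frac{-g_ix_i+O(y)}{n},\]
where $g_i$ lies between two positive constants.

The increments of $Z$ are $O(1/n)$. By Azuma's inequality, with confidence $u$, their total deviation from these means up to time $t$ is $O(\sqrt{u(t-s)}/n)$ for all $t$. Put $z=x_s-x_t=\Theta((t-s)/n)$. As $u\le y^3n$, this deviation is $O(\sqrt{y^3z})=O(yz+y^2)$. Thus
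\[Z_t=Z_s-\frac1n\sum_{i=s}^{t-1}g_ix_i+O(yz+y^2).\]

If $x_s\le y$, then $-g_ix_i\ge\Omega(x_s-x_i)-O(y)$. So $Z_t\ge Z_s+\Omega(z^2)-O(yz+y^2)$, which gives (a).

In (b), suppose that the run reaches the first time $t$ with $z\ge y$. Then $x_i\ge(A-2)y$ for $s\le i\le t$, so $Z_t\le O(y^2)-\Omega((A-2)y^2)$. For large $A$ this is negative, which is impossible. So the run stops earlier, at a time when $x_t>0$ and hence $m-t>\eta n$.
\end{proof}

\section{Bounding the cost: proof of Theorem~\ref{t.cost}}\label{s.cost}

We prove a tail bound, which is strong enough for a union bound over $m$ and $S$.

\begin{proposition}\label{p.tail}
There is a constant $C_0$ such that for all $m\le M$ and $\log n\le u\le\eps_0^3n$, the probability that $H_m$ is simple, has (P1)--(P3) and satisfies $W(H_m)>e^{C_0u}$ is $O(e^{-u})$.
\end{proposition}

Throughout this section we use the ordinary run that names a {\em uniformly random} light point. Let $\tau$ be the time at which it stops, and put
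\[y_t=\max\{|x_t|,y_0\}.\]
We will see that a step increases the logarithm of the cost by about $y_t/L_t+1/(ny_t)$. The second term is easy to sum, since \eqref{e.x} gives
\begin{equation}\label{e.harm}
\sum_{t<\tau}\frac1{ny_t}=O(\log n).
\end{equation}
We begin with the first term.

\subsection{The time spent with few light points}

\begin{lemma}\label{l.sum}
With confidence $u$, we have $\sum_{t<\tau}y_t/L_t=O(u)$.
\end{lemma}

\begin{proof}
First consider the times after the bottleneck. We use Lemma~\ref{l.pass}(a) with $X=\emptyset$ and $y=y_0$. If $x_0\ge0$, let $s$ be the first time with $x_s\le0$. We obtain a constant $K_1\ge1$ such that
\[L_t=\Omega(y_t^2n)\qquad\text{whenever }x_t<-K_1y_0.\]
If $x_0<0$, take $s=0$. Then $L_0/D_0=\Omega(1)$ by Lemma~\ref{l.deg}, so $L_t=\Omega(n)$ throughout and the same bound holds. By \eqref{e.harm}, the times with $x_t<-K_1y_0$ contribute $O(\log n)$ to the sum.

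Now let $T$ be the first time at which the run stops, the estimates of Lemma~\ref{l.deg} fail, or $x_t<-K_1y_0$. Fix $t<T$ and condition on the past. Then $\ex(L_{t+1}-L_t)\le\theta_t+O(1/n)$. With probability $\Omega(1)$ no pick hits a vertex of degree $k$, and then $L_{t+1}\le L_t-1$. For $z\ge-1$ we have $\sqrt{1+z}\le1+z/2-z^2{\bf 1}_{z<0}/8$. Therefore
\[\ex\sqrt{L_{t+1}/L_t}\le1+\frac{\theta_t+O(1/n)}{2L_t}-\frac{\Omega(1)}{L_t^2}.\]

If $x_t\ge y_0$, then \eqref{e.theta} bounds the right side by $1-\Omega(y_t/L_t)$. Otherwise $y_t$ and $\theta_t$ are both $O(y_0)$, and the inequality of arithmetic and geometric means bounds it by $1-y_t/L_t+O(y_0^2)$. There are $O(y_0n)$ times of this second kind, so their error terms add up to $O(y_0^3n)=O(u)$.

Hence there are a constant $b>0$ and deterministic numbers $0\le\gamma_t=O(u)$, with $\gamma_0=0$, such that
\[\sqrt{L_t}\,\exp\Big(b\sum_{i<t}\frac{y_i}{L_i}-\gamma_t\Big)\]
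is a supermartingale up to time $T$. By the maximal inequality, it stays below $e^u\sqrt{rM}$ except with probability $e^{-u}$. If $T>0$, evaluate it at $t=T-1$, where $L_t\ge1$. The one omitted term is $O(1)$, so $\sum_{i<T}y_i/L_i=O(u)$.
\end{proof}

\subsection{The growth of the cost}

We attach weights to the run. Every vertex starts with weight $w(v)=1$. The edge deleted in a step receives the weight $\omega$ of the vertex of the named point. Whenever a pick in that step hits a heavy vertex $v$, we replace $w(v)$ by $2w(v)+\omega$.

If $H_m$ is simple, then each deleted edge $e$ has $W(e)$ at most its weight. To see this, let $v$ be the vertex of its named point. List the edges that $v$ lost while it was heavy, the most recent first. This is a valid list for $e$, and the claim follows by induction.

\begin{lemma}\label{l.weights}
With confidence $u$, every edge deleted in the run has weight $e^{O(u)}$.
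\end{lemma}

\begin{proof}
At time $t$, let $Q_t$ be the sum, over the light points, of the weights of their vertices. Let
\[R_t=\sum_{v\text{ heavy}}2^{\deg(v)}w(v),\]
with current degrees and weights. The edge deleted next has weight $\omega\le Q_t$, and $\ex\,\omega=Q_t/L_t$.

Deleting the named point lowers $Q$ by $\omega$. A pick has one of three effects.
\begin{itemize}
\item If it hits a light point, then $Q$ decreases.
\item If it hits a vertex of degree $d>k$, then $R$ increases by exactly $2^{d-1}\omega$.
\item If it hits a vertex $v$ of degree $k$, then $R$ decreases and $Q$ increases by $(k-1)(2w(v)+\omega)$.
\end{itemize}
By (P1), $\sum_v\deg(v)2^{\deg(v)}=O(n)$. So, given $\omega$, each pick raises $R$ by $O(\omega)$ in expectation. It raises $Q$ in expectation by at most $(k-1)\omega F/D+O(R/n)$, with the current values of $F,D,R$. During the step $F/D$ changes by $O(1/n)$. Also $(r-1)(k-1)F_t/D_t-1\le\theta_t$, and $\theta_t=O(y_t)$ as long as the estimates of Lemma~\ref{l.deg} hold. Averaging over $\omega$, we get
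\[\ex Q_{t+1}\le Q_t+O\Big(\frac{y_tQ_t}{L_t}+\frac{R_t}n\Big),\qquad
\ex R_{t+1}\le R_t+O\Big(\frac{Q_t}{L_t}\Big).\]

Put $E_t=Q_t+y_tR_t$. Since $y_{t+1}=y_t+O(1/n)$, there is a constant $C_1$ such that, given the past,
\[\ex E_{t+1}\le E_t\exp\Big(C_1\Big(\frac{y_t}{L_t}+\frac1{ny_t}\Big)\Big).\]
Dividing $E_t$ by the product of these factors gives a supermartingale, which we stop if the estimates of Lemma~\ref{l.deg} fail. We have $E_0=O(n)$ by (P1). The maximal inequality, Lemma~\ref{l.sum} and \eqref{e.harm} now give $E_t=e^{O(u)}$ for all $t\le\tau$, with confidence $u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.tail}]
Let $E_0$ be the set of edges deleted by the run, or $E_0=\emptyset$ if $m\le\eta n$. By Lemma~\ref{l.weights} we may assume that these edges have cost $e^{O(u)}$. Either $H_m-E_0$ has the same edges as the core, or it has at most $\eta n$ edges. In the second case (P2) shows that parallel stripping removes them in $O(\log n)$ rounds. Lemma~\ref{l.crude} and (P3) then give $W(H_m)\le e^{O(u)}n^{O(1)}=e^{O(u)}$.
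\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.cost}]
Specify $S$ by the indices of its $s$ edges. There are at most $M^{s+1}$ choices for $m$ and $S$, and for each of them $H_m-S$ is distributed as $H_{m-s}$. Put $u=3(s+1)\log n$. If $u\le\eps_0^3n$, apply Proposition~\ref{p.tail}. The failure probabilities sum to $O(\sum_s(M/n^3)^{s+1})=o(1)$. For larger $s$, Lemma~\ref{l.crude} with $E_0=\emptyset$ gives $W(H_m-S)\le2^{rM}=n^{O(s)}$.
\end{proof}

\section{The birth of clusters: proof of Theorem~\ref{t.xor}(b,c)}\label{s.birth}

In this section $k=2$, $r\ge3$ and $u=5\log n$, so $y_0=(5\log n/n)^{1/3}$. Each estimate below concerns a fixed pair $(m,j)$ and fails with probability $O(n^{-3})$. Thus a.a.s.\ all of them hold for all pairs, and we may then put $m=m^*+j$. Since a.a.s.\ $m^*=(c_{r,2}+o(1))n$, we have $m^*+\eps n\le M$. We assume (P1)--(P3) throughout.

If $H_m$ has a non-empty core, then an ordinary run stops at the time $\tau$ when only the core is left. We write $x(m)=x_\tau$. We first estimate $x(m)$. We then show that the core expands well at scale $x(m)^2n$, and finally that it can be destroyed by deleting few edges.

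\subsection{Locating the core}

\begin{lemma}\label{l.locate}
There is a constant $A_1$ such that, if $\eps$ is small enough, then a.a.s.\ for all $0\le j\le\eps n$:
\begin{enumerate}
\item[(a)] $x(m^*+j)\le A_1(\sqrt{j/n}+y_0)$;
\item[(b)] if $\sqrt{j/n}\ge A_1y_0$, then $x(m^*+j)\ge\sqrt{j/n}/A_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $m$ and $i\le\eps n+1$. Perform an ordinary run on $H_m$, and suppose that it stops at a non-empty core at time $\tau$. The last $i$ edges of $H_m$ form a uniformly random set of $i$ edges. So the number $i'$ of them in the core is hypergeometric with mean $\Omega(i)$. We can delete them by $i'$ steps, each naming a uniformly random point.Let $s=\tau+i'$, and continue from time $s$ as an ordinary run. From then on we are stripping $H_{m-i}$. By (P2), the core of $H_{m-i}$ is empty if and only if the run lasts until at most $\eta n$ edges remain. Note that $\phi_s\le i$, $L_s\le ri$ and $x_s=x(m)-O(i/n)$.

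For (a), take $m=m^*+j$, $i=j+1$ and $y=\sqrt{ri/n}+y_0$. If $x(m)$ exceeded a large multiple of $y$, then Lemma~\ref{l.pass}(b) would show that $H_{m^*-1}$ has a non-empty core. This contradicts the definition of $m^*$.

For (b), take $m=m^*+j$ and $i=j$, so that $i\ge n^{1/3}$. In each of the $i'$ steps, a constant fraction of the points lie at vertices of degree 2, and only an $O(\eps)$ fraction are light. So $L$ increases by $\Omega(1)$ in expectation. By the Chernoff and Azuma bounds, $L_s=\Omega(j)$ except with probability $e^{-\Omega(j)}$.

Let $y=\sqrt{j/n}/A_1$. Then $y\ge y_0$. Also $L_s/D_s>Ay^2$ if $A_1$ is large, and $\phi_s\le yn$ if $\eps$ is small in terms of $A_1$. If $x(m)<y$, then Lemma~\ref{l.pass}(a) would show that $H_{m^*}$ has an empty core, again a contradiction.
\end{proof}

\subsection{The lower bound}

Given the ordinary run up to time $\tau$, the $D=D_\tau$ points of the core are uniformly partitioned into edges. Let $n_2=F_\tau/2=\Theta(n)$ be the number of core vertices of degree 2. Since $L_\tau=0$,
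\[\beta:=\frac{2(r-1)n_2}{D}=1+\theta_\tau.\]
Call the number of core points in a set of core vertices its {\em volume}. We use the usual generating function bound for counting codewords.

\begin{lemma}\label{l.expand}
There are constants $\eps_1,\eps_2,A_2>0$ with the following property. Suppose that $\beta\le1-z$ and $z^3n\ge A_2\log n$. Then with probability $1-O(n^{-3})$, every set of core vertices with volume between $\eps_1z^2n$ and $2\eps_1z^2n$ meets more than $b=\eps_2z^3n/\log n$ core edges in an odd number of points.
\end{lemma}

\begin{proof}
Fix a volume $d$ in this range. For $0<\alpha\le1$, the number of sets of volume $d$ is at most
\[\alpha^{-d}\prod_v(1+\alpha^{\deg(v)})\le\alpha^{-d}\exp(n_2\alpha^2+n\alpha^3),\]
where the product and the degrees refer to the core.

The points of any one such set occupy a uniformly random $d$-subset of the $D$ positions in the edges. Weight each subset of positions by $\zeta$ for each element, where $0<\zeta\le1$, and by $1/n$ for each edge that it meets in an odd number of positions. This shows that the number of $d$-subsets with at most $b$ odd edges is at most
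\[\zeta^{-d}n^b\Big(1+\binom r2\zeta^2+2^r\zeta^4+\frac{2^r}n\Big)^{D/r}
\le\zeta^{-d}n^b\exp\Big(\frac{(r-1)D\zeta^2}2+O(n\zeta^4+1)\Big).\]
The total number of $d$-subsets is $\binom Dd\ge(eD/d)^de^{-2d^2/D}/(ed)$.

Take $\alpha^2=d/(2n_2)$ and $\zeta^2=d/((r-1)D)$, so that $(\alpha\zeta)^{-d}=\beta^{d/2}(D/d)^d$. The expected number of sets of volume $d$ that violate the lemma is then at most
\[\beta^{d/2}\,n^{b+O(1)}\exp\big(O(d^{3/2}/\sqrt n)\big)\le n^{b+O(1)}e^{-zd/4},\]
provided that $\eps_1$ is small. Since $zd\ge\eps_1z^3n$, this is $O(n^{-4})$ when $\eps_2=\eps_1/8$ and $A_2$ is large. Now sum over $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.xor}(c)]
Let $m=m^*+j$. By Lemma~\ref{l.locate}(b) and \eqref{e.theta}, we have $\beta\le1-z$, where $z$ is a small constant multiple of $\sqrt{j/n}$. For large $C$, the hypothesis on $j$ gives $z^3n\ge A_2\log n$, and the height in the theorem is at most $b$.

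Follow a path of height at most $b$ from a solution $\sigma$, and consider the set of core variables that differ from their values in $\sigma$. The violated core equations are those that meet this set in an odd number of points. One flip changes its volume by $O(\log n)$, which is less than $\eps_1z^2n$. By Lemma~\ref{l.expand}, the volume therefore stays below $\eps_1z^2n=O(\eps n)$. So the solutions reachable from $\sigma$ have at most $2^{O(\eps\log(1/\eps))n}$ different restrictions to the core.

We now count all solutions of the core equations. Lemma~\ref{l.locate} gives $|x(m)|=O(\sqrt\eps)$. So by Lemma~\ref{l.deg}, the number of core vertices minus the number of core edges is
\[\big(f_2(\mu_*)-\mu_*f_1(\mu_*)/r+O(\sqrt\eps)\big)n.\]
The equation $\theta(\mu_*)=0$ says that $r=1+(e^{\mu_*}-1)/\mu_*$. With this substitution, the inequality $\mu_*f_1(\mu_*)<rf_2(\mu_*)$ becomes $\mu_*<2\sinh(\mu_*/2)$, which is true. Hence the core equations have $2^{\Omega(n)}$ solutions, with an implied constant that does not depend on the small $\eps$. By Lemma~\ref{l.height}, they all have equally many extensions. The result follows.
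\end{proof}

\subsection{The upper bound}\label{s.upper}

To push the core through the bottleneck we need about $y^2n$ light points. A typical deletion supplies only $O(1)$ of them. We will make many trial deletions, and pay only for those that supply about $1/y$.

\begin{lemma}\label{l.destroy}
There is a constant $\eps_3>0$ such that, for each $m\le M$ and $y\in[y_0,\eps_3]$, the following holds with probability $1-O(n^{-3})$. If $H_m$ has a non-empty core and $x(m)\le y$, then there is a set $S$ of $O(y^3n)$ edges such that $H_m-S$ has an empty core.
\end{lemma}

\begin{proof}
We will choose a small constant $\lambda$, and then $\eps_3$ small in terms of $\lambda$. Put
\[h=\lfloor\lambda/y\rfloor,\qquad J=\lfloor yn/h^2\rfloor.\]
Then $\lambda^{-2}\log n\le J\le4\lambda^{-2}y^3n$ and $Jh\ge y^2n/(2\lambda)$.

\smallskip\noindent{\bf Step 1: the trials.}
Perform an ordinary run until it reaches the core at time $\tau$. Continue with $J$ {\em blocks} of $h^2$ steps each, which makes at most $yn$ steps. Call a vertex {\em fresh} if it has degree 2 in the core and has lost no point since time $\tau$.

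Each block maintains a list of light points, which is initially empty. If the list is empty, we begin a new {\em trial} by a forced step that names a point of a fresh vertex. Otherwise we continue the current trial by naming a point on the list. When a pick hits a fresh vertex, its other point joins the list. Points leave the list when they are deleted. The last trial of each block is {\em kept}, and the other trials are {\em discarded}. Let $S$ consist of the first edges of the $J$ kept trials.

\smallskip\noindent{\bf Step 2: the kept trials supply many light points.}
Fix a block and condition on everything before it. For its $i$th step, let $\xi_i$ be the number of picks that hit fresh vertices, minus the number that hit listed points, minus 1. The list changes in size by $\xi_i$, or by $\xi_i+1$ if it was empty. So its final size is at least $\sum_i\xi_i$.

There are always at least $F_\tau-O(yn)$ points at fresh vertices. The list has at most $rh^2=O(yn)$ points, because $y^3n\ge1$. Also $\theta_\tau\ge-O(y)$ by \eqref{e.theta}. So, given the past, $\xi_i$ has mean at least $-O(y)$. It has variance $\Omega(1)$, because the probability that a pick hits a fresh vertex is bounded away from 0 and 1.

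Let $N$ be the sum of the centred increments over the block. As a martingale with $h^2$ bounded increments, it has $\ex N=0$, $\ex N^2=\Omega(h^2)$ and $\ex N^4=O(h^4)$. H\"older's inequality gives $\ex\max\{N,0\}=\Omega(h)$. The Paley--Zygmund inequality then gives $\pr(N\ge a_1h)\ge a_1$, for a constant $a_1\in(0,1)$ that does not depend on $\lambda$. The conditional means sum to at least $-O(yh^2)=-O(\lambda h)$. So for small $\lambda$, the final list has at least $a_1h/2$ points with probability at least $a_1$. When it does, we put $\lceil a_1h/2\rceil$ of them in a {\em stock}.

By the Chernoff bound, at least $a_1^2Jh/4$ points enter the stock. The stock never exceeds $Jh$, and there are at most $ryn$ picks. So the number of stock points that are later deleted is dominated by a binomial variable with mean $O(yJh)$. Thus, for small $\lambda$ and $\eps_3$, with probability $1-O(n^{-3})$ the stock at the time $s$ when the last block ends has size at least
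\begin{equation}\label{e.stock}
a_1^2Jh/8\ge a_1^2y^2n/(16\lambda).
\end{equation}

\smallskip\noindent{\bf Step 3: the collapse.}
In $H_m-S$ we can strip the edges outside the core of $H_m$, and then all remaining edges of the kept trials. Indeed, each later edge of a trial contains a vertex of core degree 2 whose other core edge comes earlier in the same trial. Let $H'$ be the resulting hypergraph. It consists of the edges left in the run at time $s$, together with the at most $yn$ edges of the discarded trials.

Let $X$ be the set of vertices in edges of discarded trials, so $|X|\le ryn$. A vertex outside $X$ has the same degree in $H'$ as in the run. Continue the run by naming light points outside $X$. Each of these steps is then a valid stripping step for $H'$.

The stock lies outside $X$. To see this, note that the vertex of a stock point has two core edges, of which one is in a kept trial and the other has not been deleted. Now apply Lemma~\ref{l.pass}(a) with $(r+1)y$ in place of $y$. We have $x_s\le y$ and $\phi_s+|X|\le(r+1)yn$. If $\lambda$ is small, \eqref{e.stock} gives $Y_s/D_s>A(r+1)^2y^2$. So the run lasts until at most $\eta n$ edges remain. We have then stripped $H_m-S$ down to at most $\eta n+yn\le2\eta n$ edges. By (P2), its core is empty.
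\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.xor}(b)]
Let $m=m^*+j$ and $y=A_1(\sqrt{j/n}+y_0)$. By Lemmas~\ref{l.locate}(a) and~\ref{l.destroy}, there is a set $S$ with
\[|S|=O(y^3n)=O\big(j^{3/2}/\sqrt n+\log n\big)\]
such that $H_m-S$ has an empty core. Any two solutions on $H_m$ are also solutions on $H_m-S$. By Lemma~\ref{l.height} and Theorem~\ref{t.cost}, they are joined by a path that violates $O((|S|+1)\log n)$ equations of $H_m-S$ at a time. It violates at most $|S|$ others.
\end{proof}

The last argument shows that $B(m)=O((|S|+1)\log n)$ for {\em every} set $S$ whose deletion destroys the core. Together with Theorem~\ref{t.xor}(c), this gives the lower bound in Remark~(b).

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{l.props}]
The variables $4^{\deg(v)}$ have bounded second moments. They are negatively correlated, since $(1+6/n)^{rM}\le(1+3/n)^{2rM}$. So (P1) follows from Chebyshev's inequality.

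Since $r/k<r-1$, we can choose $\eta',\gamma>0$ with $r/k+r\eta'\le r-1-\gamma$. A set of $i$ edges that violates (P2) has at most $ri/k$ heavy vertices and at most $r\eta'i$ light ones. So it spans at most $s=\lfloor(r-1-\gamma)i\rfloor$ vertices. The expected number of such sets is at most
\[\binom Mi\binom ns\Big(\frac sn\Big)^{ri}\le\Big(O(1)\Big(\frac in\Big)^{\gamma}\Big)^i.\]
For small $\eta$, the sum over $1\le i\le3\eta n$ is $o(1)$.

The expected number of paths with $\ell$ vertices is at most $n(r^2\bar c)^{\ell-1}$. Given that a particular path is present, its total degree is dominated by $2\ell+\Bin(rM,\ell/n)$. This exceeds $K(\ell+\log n)$ with probability at most $e^{O(\ell)-K(\ell+\log n)}$. For large $K$, summing over $\ell$ gives (P3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.deg}]
Each of the three quantities has the form $\sum_vg(\deg(v))$, where $g(d)$ is ${\bf 1}_{d\ge k}$, $d\,{\bf 1}_{d\ge k}$ or $k\,{\bf 1}_{d=k}$. In each case $g$ is $k$-Lipschitz and vanishes below $k$. The claimed main term is $n\,\ex g(\Po(\mu_t))$.

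Fix $t$. The $p$th pick is made from a deterministic number $n_p=\Theta(n)$ of points. At any earlier moment, let $q$ be the product of $1-1/n_p$ over the picks still to come before time $t$. Using the current degrees, put
\[\Phi=\sum_v\ex g\big(\Bin(\deg(v),q)\big).\]
At time $t$ we have $q=1$, so $\Phi$ is the quantity we want.

Deleting a named point does not change $\Phi$ if the point is light, and changes it by at most $k$ otherwise. A pick changes $\Phi$ by at most $2k$. Its expected effect is $O(\sum_v\deg(v)^2/n_p^2)$, because a $\Bin(d,1/n_p)$ variable and a Bernoulli variable of mean $d/n_p$ can be coupled with expected difference $O(d^2/n_p^2)$. By (P1), this is $O(1/n)$. So by Azuma's inequality, $\Phi$ changes by $O(\sqrt{un}+\phi_t)$ in total, except with probability $e^{-3u}$.

Initially
\[q=\prod_{i<t}\frac{D_i-r}{D_i-1}=(1+O(1/n))\Big(1-\frac tm\Big)^{(r-1)/r}.\]
So the initial value of $\Phi$ has mean $n\,\ex g(\Bin(rm,q/n))=n\,\ex g(\Po(\mu_t))+O(1)$. Moving one point to another vertex changes that value by at most $2k$. Hence it is within $O(\sqrt{un})$ of its mean, except with probability $e^{-3u}$. A union bound over $t$ completes the proof.
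\end{proof}

\end{document}
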